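\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand\Bla{\boldsymbol\lambda}
\newcommand\Bmu{\boldsymbol\mu}
\newcommand\ZZ{\mathbb Z}
\newcommand\NN{\mathbb N}
\newcommand\RR{\mathbb R}
\newcommand\CC{\mathbb C}
\newcommand\CP{\mathcal P}
\newcommand\CK{\mathcal K}
\newcommand\CL{\mathcal L}
\newcommand\CN{\mathcal N}
\newcommand\FS{\mathfrak S}
\newcommand\vG{\varGamma}
\newcommand\vL{\varLambda}
\newcommand\Om{\Omega}
\newcommand\ka{\kappa}
\newcommand\ve{\varepsilon}
\newcommand\wt{\widetilde}
\newcommand\iv{^{-1}}
\newcommand\Tr{\operatorname{Tr}}
\newcommand\Tab{\operatorname{Tab}}
\newcommand\ch{\operatorname{ch}}
\newcommand\dist{\operatorname{dist}}
\newcommand\CT{\operatorname{CT}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\def\para#1{\par\medskip\textbf{#1}\addtocounter{thm}{1}}
\renewcommand{\theenumi}{\roman{enumi}}

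\begin{document}
\title[Explicit formulas for Green functions]
{Explicit formulas for Green functions \\ associated to $G(e,p,n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Green functions of the complex reflection group $G(e,p,n)$ are
defined by factorizing a matrix into two block triangular matrices
and a block diagonal one. We determine all three factors, for
symbols of arbitrary step and shifts and for every coset of
$G(e,p,n)$ in $G(e,1,n)$. The triangular factors count tableaux by
a charge in the manner of Lascoux and Sch\"utzenberger. The block
diagonal factor is given by an explicit formula. For $G(e,1,n)$ and
symbols of step at least two, each of its non-zero entries is a
power of $t$ divided by a product of $t^e$-factorials.
\end{abstract}
\maketitle

\addtocounter{section}{-1}
\section{Introduction}
In [S1] and [S2], Shoji attached Green functions to the group
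$W = G(e,p,n)$ and a type of symbols. They are defined by a matrix
equation
\[
K_-\,\vL\,{}^tK_+ = \Om,
\]
where $\Om$ is given by the characters of $W$, the unknown matrices
$K_{\pm}$ are block unitriangular, and the unknown matrix $\vL$ is
block diagonal. The main theorem of [S2] identifies $K_{\pm}$ with
transition matrices from Schur functions to Hall-Littlewood
functions. Since the latter are themselves characterized by an
orthogonalization, this does not evaluate the entries of $K_{\pm}$
or of $\vL$. For the symmetric group one has the charge formula of
Lascoux and Sch\"utzenberger [LS] for $K_{\pm}$, and a product
formula for $\vL$.

For $e \ge 3$, most of the later work concerns limit symbols. In
that case Finkelberg and Ionov [FI] proposed an alternating formula
for $K_-$, which was proved by Shoji [S3]. Orr and Shimozono
conjectured a rule by catabolizable tableaux [OS1], and obtained a
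formula in a special case [OS2]. Kato [K2] proved that both $K_-$
and $K_+$ have non-negative coefficients for limit symbols. For
$e = 2$ and the symbols of the generalized Springer correspondence,
he had earlier given an inductive algorithm [K1].

In this paper we solve the equation for all symbols. For $G(e,1,n)$
the solution is (Theorem 4.7)
\[
K^{\pm}_{\Bla,\Bmu}(t) = \sum_{T \in \Tab^{\pm}(\Bla,\Bmu)}t^{\ch(T)},
\qquad
\vL_{\Bla,\Bmu}(t) = t^{\dist(\Bla,\Bmu)}\,
   \frac{\pi_{\Bla,\Bmu}(t^e)}{b_{\Bla}(t^e)}.
\]
Here $T$ runs over certain tableaux of shape $\Bla$ filled with the
contents of $\Bmu$, and $b_{\Bla}$ is a product of factorials. If
the step $r$ of the symbols is at least 2, then $\pi_{\Bla,\Bmu}$
is 0 or 1, according to a simple sorting test. If $r = 1$, which is
the case related to the work of Geck and Malle [GM] on special
pieces, it is an explicit inclusion-exclusion sum. Both formulas are
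compatible with the cyclic rotation of the components. This leads to
the solution for $G(e,p,n)$ and all its cosets $\sigma^qW$
(Theorem 5.3). We need neither the assumption in [S2] that $e/q$ is
prime to $e/p$, nor the restriction to symbols of type $(r,0)$. The
non-negativity expected in [S2] follows at once for $q = 0$.

The proof uses a system of particles on a circle, and several of its
ideas come from elsewhere. The passage to conjugate partitions and
to non-symmetric polynomials is the one used for limit symbols in
[K2], on the basis of [FKM]. Our polynomials are modelled on
specialized non-symmetric Macdonald polynomials and characters of
generalized Weyl modules ([HHL], [FeM], [FMO]). The parking rule of
Section 2 is the pairing rule of Ferrari and Martin [FM]. Its
relation to charge is studied in [MV] and [MNS], and the latter
paper contains a charge formula for expansions into Demazure atoms.
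The cancellation in Proposition 3.6 follows Littelmann [Li]. None of
these results is assumed here. Besides the Schur-Weyl reciprocity
and standard facts on symmetric functions, we quote only the norm
formula for symmetric Macdonald polynomials.

\bigskip
\begin{center}{\sc Table of contents}\end{center}
\medskip

0. \ Introduction

1. \ The matrix equation for $G(e,p,n)$

2. \ Tableaux and charge

3. \ Particles on a circle

4. \ Green functions associated to $G(e,1,n)$

5. \ Green functions associated to $G(e,p,n)$

6. \ Examples

\section{The matrix equation for $G(e,p,n)$}
\para{1.1.}
Let $\wt W = G(e,1,n)$ be the group of monomial matrices, acting on
$\mathfrak h = \CC^n$, whose non-zero entries are $e$-th roots of
unity. Fix a primitive $e$-th root of unity $\zeta$ and put
$\sigma = \operatorname{diag}(\zeta,1,\dots,1)$. Let $e = pd$, and
let $\vG$ be a cyclic group of order $p$ with generator $\theta$.
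We write $\langle\theta^i,w\rangle$ for the $(di)$-th power of the
product of the non-zero entries of $w$. This identifies $\vG$ with
the character group of $\wt W/W$, where $W = G(e,p,n)$.

Let $\CP_{n,e}$ be the set of $e$-partitions
$\Bla = (\lambda^{(k)})_{k \in \ZZ/e\ZZ}$ of $n$. The group $\vG$
acts on it by $(\theta\Bla)^{(k)} = \lambda^{(k-d)}$, with
stabilizers $\vG_{\Bla}$. We recall the description of the
irreducible $W$-modules from [S2, \S 1]. Put
$V = \bigoplus_{k \in \ZZ/e\ZZ}V_k$ with $V_k = \CC^n$. The group
$\wt W$ acts on $V^{\otimes n}$, where $\FS_n$ permutes the factors
and $\sigma$ acts on $V_k\otimes V^{\otimes(n-1)}$ by $\zeta^k$.
As a module for $\wt W\times\prod GL(V_k)$ we have
$V^{\otimes n} = \bigoplus Z_{\Bla}\otimes V_{\Bla}$, where we take
for $Z_{\Bla}$ the space of highest weight vectors of weight $\Bla$.
Let $\theta$ act on $V$ by the identity maps $V_k \to V_{k+d}$. Then
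\begin{equation*}\tag{1.1.1}
gZ_{\Bla} = Z_{g\Bla}, \qquad g\iv wg = \langle g,w\rangle w
\qquad (g \in \vG,\ w \in \wt W).
\end{equation*}
Choose a representative $\Bla$ in each $\vG$-orbit. The irreducible
$W$-modules are the eigenspaces $Z_{\Bla,\psi}$ of $\vG_{\Bla}$ in
$Z_{\Bla}$, for the characters $\psi$ of $\vG_{\Bla}$.

Let $q$ be any integer. By (1.1.1), $Z_{\Bla,\psi}$ is
$\sigma^q$-stable if and only if $\langle g,\sigma^q\rangle = 1$ for
all $g \in \vG_{\Bla}$. We then call $z = (\Bla,\psi)$ a
\emph{stable pair}, and write $\chi^z(w)$ for the trace of
$w \in \sigma^qW$ on $Z_{\Bla,\psi}$.

\para{1.2.}
We fix an integer $r \ge 1$ and integers $c_k$ $(k \in \ZZ/e\ZZ)$
with $c_{k+d} = c_k$. Choose $m_k \ge n$. The \emph{symbol} of
$\Bla$ is the array of the numbers $\lambda^{(k)}_i + c_k - ri$ for
$1 \le i \le m_k$. For $c_k = rm_k$ we get the symbols of type
$(r,0)$ in [S2], and for $c_k = rm_k + s_k$ those of [S1] and [S4]
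with a fixed defect. We write $\Bla \sim \Bmu$, and call them
similar, if their symbols have the same multiset of entries. Let
$a(\Bla)$ be the sum of $\min(v,v')$ over all unordered pairs of
entries of the symbol, minus the same sum for the empty
$e$-partition.

The \emph{content} of the box in row $i$ and column $j$ of
$\lambda^{(k)}$ is $c_k + j - ri$. For any function $F$ on $\ZZ$,
\begin{equation*}\tag{1.2.1}
\sum_{\text{entries } v}F(v) = \text{constant} +
   \sum_{\text{contents }\ka}\bigl(F(\ka) - F(\ka-1)\bigr).
\end{equation*}
Hence $\Bla \sim \Bmu$ if and only if they have the same multiset of
contents. In particular $\theta\Bla \sim \Bla$. We write
$\Bmu < \Bla$ if some bijection from the boxes of $\Bmu$ to those of
$\Bla$ decreases no content and increases at least one. In that case
(1.2.1), for convex $F$, shows that the entries
$v_1 \ge v_2 \ge \cdots$ of the symbol of $\Bla$ strictly dominate
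those for $\Bmu$. Since $a = \sum(l-1)v_l$ up to a constant,
\begin{equation*}\tag{1.2.2}
\Bmu < \Bla \quad\text{implies}\quad a(\Bmu) > a(\Bla).
\end{equation*}

\para{1.3.}
Similarity and the $a$-function are defined for stable pairs through
$\Bla$. We order the stable pairs so that $a$ is weakly decreasing
and each similarity class is an interval. Let $\Om_q$ be the matrix
with entries
\[
(\Om_q)_{z,z'} = \frac{1}{|W|}\sum_{w \in \sigma^qW}
  \frac{\chi^z(w)\overline{\chi^{z'}(w)}}{\det_{\mathfrak h}(1-tw)}.
\]
We consider the equation
\begin{equation*}\tag{1.3.1}
K_-\,\vL\,{}^tK_+ = \Om_q.
\end{equation*}
With respect to the similarity classes, $\vL$ is required to be
block diagonal, and $K_{\pm} = (K^{\pm}_{z,z'})$ to be block lower
triangular with identity blocks on the diagonal. As $\Om_q$ is the
identity at $t = 0$, there is a unique solution.

This is the equation $P'\vL'\,{}^tP'' = \Om'_q$ of [S2, (4.3.3)] in
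another normalization. Indeed
$\Om_q' = t^{-n}\mathbb G(t)\Om_q(t\iv)$, where
$\mathbb G(t) = t^{N^*}(\zeta^{qd}t^{dn}-1)\prod_{i=1}^{n-1}(t^{ei}-1)$
and $N^*$ is the number of reflections in $W$. So
\begin{equation*}\tag{1.3.2}
\begin{gathered}
P'_{z,z'} = t^{a(z')}K^-_{z,z'}(t\iv), \qquad
P''_{z,z'} = t^{a(z')}K^+_{z,z'}(t\iv), \\
\vL'_{z,z'} = t^{-n-2a(z)}\mathbb G(t)\vL_{z,z'}(t\iv).
\end{gathered}
\end{equation*}

\para{1.4.}
Let $g \in \vG$ have order $l$. An $e$-partition $\Bla$ fixed by $g$
is the $l$-fold repetition of some $\bar\Bla \in \CP_{n/l,e/l}$. We
use the same $r$ and $c_k$ for $\CP_{n/l,e/l}$. For $\Bla,\Bmu$
fixed by $g$, put
\[
\Om^g_{\Bla,\Bmu} = \frac{1}{|\wt W|}\sum_{w \in \wt W}
 \frac{\Tr(gw,Z_{\Bla})\overline{\Tr(gw,Z_{\Bmu})}}
      {\det_{\mathfrak h}(1-tw)}.
\]
Thus $\Om = \Om^1$ is the matrix of 1.3 for $G(e,1,n)$. Let
$s_{\Bla} = \prod_ks_{\lambda^{(k)}}(x^{(k)})$ be the Schur function
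in $e$ sets of variables, and $p_m^{(k)}$ the $m$-th power sum of
$x^{(k)}$. Let $\Psi$ be the algebra automorphism with
$\Psi(p_m^{(k)}) = \sum_{j \ge 0}t^{jm}p_m^{(k+j)}$, so that
$\Psi\iv(p_m^{(k)}) = p_m^{(k)} - t^mp_m^{(k+1)}$.

\begin{lem}
We have $\Psi(s_{\Bla}) = \sum_{\Bmu}\Om_{\Bla,\Bmu}s_{\Bmu}$ and
$\Om^g_{\Bla,\Bmu}(t) = \Om_{\bar\Bla,\bar\Bmu}(t^l)$. The
renumbering $k \mapsto -k$ of the components transposes $\Om$.
\end{lem}
\begin{proof}
The $\wt W$-invariants in
$V^{\otimes n}\otimes(V^*)^{\otimes n}\otimes S(\mathfrak h)$ form
the $n$-th symmetric power of
$U = \bigoplus_k\bigoplus_{j \ge 0}V_k\otimes V_{k+j}^*$, graded by
$j$. Let $D_x,D_y$ be diagonal operators on $V,V^*$ with entries
$x_a^{(k)},y_b^{(k)}$, and let $X_a^{(k)},Y_b^{(k)}$ be the products
of these entries over the $g$-orbits. Since $g$ permutes the tensor
factors of $V_{\Bla}$, the trace of $D_xgw$ on $V^{\otimes n}$ is
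$\sum_{g\Bla = \Bla}\Tr(gw,Z_{\Bla})s_{\bar\Bla}(X)$
(cf.\ [S2, 2.9]). On the other hand $\langle g\rangle$ permutes the
standard basis of $U$ freely. Computing the graded trace of
$D_xg\otimes D_yg$ on $S(U)$ in both ways, we get
\[
\sum_{n,\Bla,\Bmu}\Om^g_{\Bla,\Bmu}s_{\bar\Bla}(X)s_{\bar\Bmu}(Y)
 = \prod_{k \bmod e/l}\ \prod_{j \ge 0}\ \prod_{a,b}
   (1 - t^{lj}X_a^{(k)}Y_b^{(k+j)})\iv .
\]
For $g = 1$, this gives the first assertion by the Cauchy identity,
and also the last one. Comparison with the case $g = 1$ for $e/l$
gives the second.
\end{proof}

\section{Tableaux and charge}
\para{2.1.}
Consider a circle with \emph{sites} $i \in \ZZ/M\ZZ$. The site $i+1$
lies to the right of $i$, and is joined to it by the \emph{bond}
$i$. Let $A,B$ be sets of sites with $|A| = |B|$. A leftward
\emph{flow} from $A$ to $B$ is a vector $f \in \NN^M$, where
$\NN = \{0,1,\dots\}$, such that
\[
f_i - f_{i-1} = 1_B(i) - 1_A(i).
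\]
We also call it a rightward flow from $B$ to $A$. It is
\emph{reduced} if some $f_i$ is zero. There is exactly one reduced
flow, and the others are obtained by adding constants. We say that
$f$ \emph{avoids} the site $i$ if $f_{i-1} = f_i = 0$.

Suppose that $A$ is ordered and that $|S| \ge |A|$. To \emph{park}
$A$ leftwards in $S$ means to move each element of $A$ in turn to
the left, possibly by zero steps, to the first site of $S$ not taken
by an earlier element. This produces a set $B \subset S$, and a flow
$f$ which counts the crossings of each bond. Parking rightwards is
the mirror image, and the next lemma applies to it as well.

\begin{lem}
The parking flow is reduced and avoids $S\setminus B$. Conversely,
if a reduced flow $f$ from $A$ to some $B \subset S$ avoids
$S\setminus B$, then $f \le f'$ for every flow $f'$ from $A$ to a
subset of $S$. In particular these properties characterize $(B,f)$,
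which is therefore independent of the order of $A$.
\end{lem}
\begin{proof}
No element meets a site of $S\setminus B$, and no element crosses
the bond on the left of the site taken last. This gives the first
assertion. In the second, $f$ satisfies
$f_{i-1} = \max(0, f_i + 1_A(i) - 1_S(i))$, while $f'$ satisfies the
same relation with $\ge$. Starting from a zero of $f$, we obtain
$f \le f'$ by induction around the circle.
\end{proof}

\para{2.3.}
Choose an integer $L$ such that $N_k = L - c_k \ge n+2$ for all $k$.
We take as sites the pairs $(k,j)$ with $1 \le j \le N_k$, regarded
as the columns of an $e$-partition. So $M = \sum N_k$. The sites
with the same $k$ form the \emph{block} $k$, in which $j$ increases
to the right. For the sign $\pm$, we place the block $k \pm 1$
immediately to the right of the block $k$. The $e$ bonds at the ends
of the blocks are \emph{walls}, and the other bonds are
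\emph{inner}. Let $\Bla' \in \ZZ^M$ be the vector of column lengths
of $\Bla$. We define a word $y(\Bla)$ on the circle, with letters
\[
y(\Bla)_{k,j} = c_k + j - r\Bla'_{k,j}.
\]

A \emph{tableau} of shape $\Bla$ is a filling $T$ of the boxes of
$\Bla$ with integers such that the rows increase weakly, each column
increases downwards by steps of at least $r$, and the entries of the
column $(k,j)$ are at most $c_k+j-r$. We prolong every column
$(k,j)$, empty or not, by the infinite \emph{tail}
\[
c_k+j, \quad c_k+j+r, \quad c_k+j+2r, \quad \dots .
\]
Then we extract infinite sequences of entries, called
\emph{strands}, as follows.

\medskip\noindent
(2.3.1) \ Start from a smallest remaining entry. Having reached an
entry $\ka$, inspect its own column and then the columns to the left
around the circle, until a remaining entry in the interval
$(\ka,\ka+r]$ is found. If this entry is $\ka+r$, it is the next
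entry of the strand. If it is smaller, or if there is none, $T$ is
rejected. Remove the whole strand and repeat.

\medskip
By induction each strand eventually stays in one tail. So if $T$ is
not rejected, exactly one strand ends in each column. Let
$\Tab^{\pm}(\Bla,\Bmu)$ be the set of tableaux of shape $\Bla$ which
are not rejected, and in which the strand ending in the column $i$
begins with $y(\Bmu)_i$, for every $i$. The entries of such a
tableau are the contents of $\Bmu$. The \emph{index} of an entry is
the number of times its strand crosses a wall after that entry. The
\emph{charge} $\ch(T)$ is the sum of all the indices. Examples are
given in 6.1. We put
\[
\CK^{\pm}_{\Bla,\Bmu}(t) = \sum_{T \in \Tab^{\pm}(\Bla,\Bmu)}t^{\ch(T)}.
\]

\begin{lem}
The set $\Tab^{\pm}(\Bla,\Bmu)$ and the charge depend neither on the
choices in $(2.3.1)$ nor on $L$. The set is empty unless
$\Bmu < \Bla$ or $\Bmu = \Bla$. In the latter case it consists of
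one tableau, of charge $0$.
\end{lem}
\begin{proof}
Consider together the strands beginning with the same value. The
columns of their entries $\ka+r$ are found by parking the columns of
their entries $\ka$ in the set of columns having an entry in
$(\ka,\ka+r]$ which is not on a strand with a smaller beginning. By
Lemma 2.2 the order is immaterial.

Entries larger than $L-r$ lie in the tails. By induction on the
strands, a strand which has reached such an entry stays in its
column. Hence the columns added when $L$ is increased, whose entries
exceed $L$, play no part in the old strands. They form new strands
with all indices 0.

Finally, the $i$-th entry from the bottom in the column $(k,j)$ of
$T$ is at most $c_k+j-ri$, and these bounds are the contents of
$\Bla$. So $\Bmu < \Bla$ unless equality holds everywhere. If it
does, the strands are the prolonged columns and $\Bmu = \Bla$.
\end{proof}

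\para{2.5.}
Next we define the ingredients of $\vL$, using the sign $+$. The
multiset union of the progressions $y(\Bla)_i + r\NN$ consists of
the contents of $\Bla$ and the tails. Hence $\Bla \sim \Bmu$ if and
only if $y(\Bmu)$ is a rearrangement of $y(\Bla)$. Assume that this
is the case. Put $(Q)_m = (1-Q)\cdots(1-Q^m)$ and
\begin{equation*}\tag{2.5.1}
b_{\Bla}(Q) = \prod_{l=1}^{M-1}(Q)_{\lfloor(v_{l+1}-v_l)/r\rfloor},
\end{equation*}
where $v_1 \le \dots \le v_M$ are the letters of $y(\Bla)$.

Let $n_k(\Bla,\ka)$ be the number of boxes of content $\ka$ in
$\lambda^{(k)}$. Define integers $f_k(\ka)$ by
\[
f_k(\ka) - f_{k-1}(\ka) = n_k(\Bla,\ka) - n_k(\Bmu,\ka),
\qquad \min_kf_k(\ka) = 0,
\]
and put $\dist(\Bla,\Bmu) = \sum_{k,\ka}f_k(\ka)$.

Let $y'$ be a rearrangement of a word $y \in \ZZ^M$. We \emph{sort}
$y$ towards $y'$ as follows. For the integers $\ka$ in decreasing
order, erase the letters $\ka$, and park the remaining letters
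rightwards in $\{i \mid y'_i < \ka\}$, smaller letters first. We
write $y \to y'$ if at each stage $\ka$ only letters congruent to
$\ka$ modulo $r$ move. For $r \ge 2$, put
\begin{equation*}\tag{2.5.2}
\pi_{\Bla,\Bmu}(Q) = \begin{cases}
1 &\text{ if } y(\Bla) \to y(\Bmu), \\
0 &\text{ otherwise.}
\end{cases}
\end{equation*}

For $r = 1$ and $1 \le j < N_k$, let $I_{k,j}$ be the set of
integers $\ka$ such that $f_k(\ka) = 0$ and
$y_{k,j} \le \ka < y_{k,j+1}$ for both $y = y(\Bla)$ and
$y = y(\Bmu)$. Put
\begin{equation*}\tag{2.5.3}
\pi_{\Bla,\Bmu}(Q) = \sum_J(-1)^{|J|}Q^{|\bigcup_{(k,j) \in J}I_{k,j}|},
\end{equation*}
where $J$ runs over all sets of such pairs $(k,j)$. If $0 < Q < 1$
and each integer is marked independently with probability $1-Q$,
this is the probability that every $I_{k,j}$ contains a marked
integer.

Finally, for every $r$, we put
\[
\CL_{\Bla,\Bmu}(t) = t^{\dist(\Bla,\Bmu)}\pi_{\Bla,\Bmu}(t^e)/b_{\Bla}(t^e)
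\]
if $\Bla \sim \Bmu$, and $\CL_{\Bla,\Bmu} = 0$ otherwise. The group
$\vG$ rotates the circle, and all the constructions of this section
commute with its action.

\begin{lem}
The function $\CL_{\Bla,\Bmu}$ is independent of $L$. If
$g \in \vG$ has order $l$ and fixes $\Bla$ and $\Bmu$, then
\[
\CK^{\pm}_{\bar\Bla,\bar\Bmu}(t^l) =
 \sum_{T \in \Tab^{\pm}(\Bla,\Bmu),\ gT = T}t^{\ch(T)},
\qquad
\CL_{\bar\Bla,\bar\Bmu}(t^l) = \CL_{\Bla,\Bmu}(t).
\]
\end{lem}
\begin{proof}
Increasing $L$ by one appends the letter $L+1$ after the letter $L$
in each block. For $r \ge 2$ this changes nothing. For $r = 1$ the
new sets $I_{k,j}$ are all equal to $\{L\}$ and disjoint from the
old ones, so both $\pi$ and $b$ are multiplied by $1-Q$.

By the characterization in Lemma 2.2, the parking of $g$-invariant
sets is the lift of the parking on the quotient circle. This gives
the first formula, and shows that the relation $\to$ is unchanged in
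the quotient. The same is true of $b$, of the $f_k(\ka)$, and of the
probability (2.5.3). Finally
$\dist(\Bla,\Bmu) = l\dist(\bar\Bla,\bar\Bmu)$ and
$(t^l)^{e/l} = t^e$.
\end{proof}

\section{Particles on a circle}
\para{3.1.}
In this section $M \ge 3$ is arbitrary, and $y \in \RR^M$ is
\emph{generic}, that is, $y_i - y_j \notin \ZZ$ for $i \ne j$. A
\emph{history} of type $y$ is a motion of $M$ particles on the
circle subject to the following rules.
\begin{enumerate}
\item At each of the times $y_i$ a particle is born on a vacant site.
\item A particle born at time $v$ moves only at its \emph{ticks}
$v+1,v+2,\dots$. At a tick it either stays, or jumps to the left by
fewer than $M$ steps to a vacant site, without passing a younger
particle.
\item The particle born at time $y_i$ ends at the site $i$.
\end{enumerate}
Nothing moves after the last birth, so there are finitely many
histories. We attach to a history a vector $\phi \in \NN^M$. A jump
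at the $m$-th tick of a particle contributes $m$ to $\phi_i$ for
every bond $i$ which it crosses. Put
\[
F_y = \sum_{\text{histories of type } y}u^{\phi}
 \ \in \ZZ[u_1,\dots,u_M].
\]
For any $\phi \in \ZZ^M$ we define $\beta = \beta(\phi)$ by
$\beta_i = \phi_i - \phi_{i-1}$.

Call the stay of a particle from its birth or a tick to the next
tick a \emph{visit}. By partial summation, $\beta_i$ is the number
of visits paid to other sites by the particle ending at $i$, minus
the number of visits paid to $i$ by other particles. Hence

\medskip\noindent
(3.1.1) \ For large $\tau$, the site $i$ is occupied before time
$\tau$ for a total time $\tau - y_i - \beta_i$.

\medskip
Let $\|\cdot\|$ be the Euclidean norm. The following remark does not
require $y$ to be generic.

\medskip\noindent
(3.1.2) \ Let $S_{\tau}$ be sets of sites, piecewise constant and
right continuous in $\tau$, with
$|S_{\tau}| = \#\{i \mid y_i \le \tau\}$. Suppose that before a
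large $\tau_0$ the site $i$ belongs to $S_{\tau}$ for a total time
$\tau_0 - \gamma_i$. Then $\|\gamma\| \le \|y\|$, with equality if
and only if $S_{\tau} = \{i \mid \gamma_i \le \tau\}$ for all $\tau$.

\medskip
In fact $\sum\gamma_i = \sum y_i$, and integrating over
$\tau,\tau' \le \tau_0$ we have
\[
\sum_i(\tau_0-\gamma_i)^2 = \iint|S_{\tau}\cap S_{\tau'}|
 \le \iint\min(|S_{\tau}|,|S_{\tau'}|) = \sum_i(\tau_0-y_i)^2,
\]
with equality exactly when the sets increase. For generic $y$ a jump
leaves a site vacant for some time. Therefore
\begin{equation*}\tag{3.1.3}
F_y = 1 + (\text{monomials } u^{\phi} \text{ with } \|y+\beta\| < \|y\|).
\end{equation*}

\para{3.2.}
Fix $i$ with $y_i < y_{i+1}$, and write
$y_{i+1} - y_i = \delta + \ve$ with $\delta \in \NN$ and
$0 < \ve < 1$. Let $y' = s_iy$ be obtained by interchanging $y_i$
and $y_{i+1}$. We compare the histories of types $y$ and $y'$.

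Call $\{i,i+1\}$ the \emph{window}. The \emph{outline} of a history
is what remains of it when the bond $i$ is contracted to a point. A
jump from $i+1$ to $i$ becomes invisible, and a jump from $i$ to
$i+1$ is recorded as a full turn. The outline determines $\phi_j$
for $j \ne i$. The oldest particle in the window is the \emph{host}.
The \emph{spin} is $+$ if the host is at $i$, and $-$ if it is at
$i+1$. A history is determined by its outline and by its spin as a
function of time.

Fix the outline of a history of type $y$ or $y'$. A younger particle
can enter or leave the window wherever the host is, and a jump over
the whole window does not depend on the spin. So the rules (i), (ii)
impose exactly the following conditions.

\medskip
(a) When a particle older than the host enters the window, when the
host departs leaving a younger particle in it, and when the host
makes a full turn, the spin must pass from $+$ to $-$. We call these
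times \emph{peaks}.

(b) At a tick of the host at which it is alone in the window and
does not leave it, the spin may pass from $-$ to $+$.

(c) Otherwise the spin is constant while the window is occupied.
There is no condition when a particle appears in the empty window,
or leaves it empty.

\medskip
The peaks cut the set of times at which the window is occupied into
intervals, which we call \emph{reigns} and number by $1,\dots,R$.
Each reign has a single host, and the last one is infinite. In a
reign the spin is $-$ up to a \emph{switch time} and $+$ afterwards.
The \emph{candidates} for the switch time are the ticks in (b), the
beginning of the reign if the window was empty before it, and the
end of the reign if the window is empty after it. Let $m_a+1$ be the
number of candidates in the reign $a$. A history of type $y$ with
the given outline is a choice of one candidate in every reign, say
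the $l_a$-th, where $0 \le l_a \le m_a$. A history of type $y'$ is
such a choice for $a < R$, the spin being $-$ throughout the last
reign. Thus $m_a \ge 0$ for $a < R$, and $m_R \ge -1$.

Let $h(\tau) = h_i(\tau)$ be the total time before $\tau$ during
which $i$ is occupied, minus the same for $i+1$. Its slope is equal
to the spin when the host is alone, and is 0 otherwise. Since visits
have length 1,
\[
h(\tau) \equiv (\tau - v) - (\tau - v') \pmod{\ZZ},
\]
where $v,v'$ are the birth times of the particles at $i,i+1$, and
the term for a vacant site is omitted. Hence $h$ is not an integer
when the window is full. Within a reign, apart from the full turns,
$h(\tau)$ is an integer exactly when $\tau$ is a candidate. Moreover
the value of $h$ modulo $\ZZ$ at a peak depends only on the outline.

We attach a number $\eta$ to each end of a reign. At a peak, let
$\eta \in (0,1]$ be congruent to $h$. Next to an empty period put
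$\eta = 0$, and at infinity put $\eta = \ve$. Consider a reign with
$m+1 \ge 1$ candidates and with numbers $\eta,\eta'$ at its
beginning and end. Count only the time during which the host is
alone. Then the first candidate comes $\eta$ after the beginning,
consecutive candidates are 1 apart, and the last comes $\eta'$
before the end. (Switch at the first candidate, and note when $h$ is
an integer.) So a switch at the $l$-th candidate changes $h$ over
the reign by $\eta' - \eta + m - 2l$. In the last reign of a history
of type $y'$, $h$ descends through $m_R+1$ candidates to a value
congruent to $-\ve$, and so it changes by $-\eta - m_R - \ve$. The
numbers $\eta$ at the peaks cancel in the sum over the reigns. By
(3.1.1), $h(\infty) = \pm(\delta+\ve) + \beta_{i+1} - \beta_i$ for
the two types. We obtain
\begin{equation*}\tag{3.2.1}
\beta_{i+1} - \beta_i = \begin{cases}
 -\delta + \sum_{a \le R}(m_a - 2l_a) &\text{ for the type } y, \\
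 \delta - m_R + \sum_{a < R}(m_a - 2l_a) &\text{ for the type } y'.
\end{cases}
\end{equation*}

Let $s_i$ act on $\phi$, and so on the monomials $u^{\phi}$, by
replacing $\phi_i$ with $\phi_{i-1} + \phi_{i+1} - \phi_i$. This
interchanges $\beta_i$ and $\beta_{i+1}$.

\begin{lem}
Under the notation of 3.2,
\[
u_i^{\delta}s_i(F_y) = F_y, \qquad
(1-u_i)F_y = s_i(F_{y'}) - u_i^{\delta+1}F_{y'}.
\]
\end{lem}
\begin{proof}
Put $X = u_i^{-1/2}$. Then $u^{\phi}$ is $X^{\beta_{i+1}-\beta_i}$
times an $s_i$-invariant monomial which depends only on the outline,
and $s_iX = X\iv$. By (3.2.1), an outline contributes to $F_y$ and
$F_{y'}$ respectively
\[
UX^{-\delta}\frac{X^{m_R+1} - X^{-m_R-1}}{X - X\iv}
\qquad\text{and}\qquad UX^{\delta-m_R},
\]
with the same $s_i$-invariant factor $U$. Both identities hold for
these expressions.
\end{proof}

Put $Q = u_1\cdots u_M$ and
\[
\Delta = \prod_{i \in \ZZ/M\ZZ}\ \prod_{l \ge 1}
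         (1 - u_iu_{i+1}\cdots u_{i+l-1}).
\]

\begin{prop}
Let $v_1 < \dots < v_M$ be the coordinates of $y$. Then
\[
F_y\Delta = (Q)_{\infty}\prod_{l=1}^{M-1}(Q)_{\lfloor v_{l+1}-v_l\rfloor}
  + (\text{terms } u^{\phi} \text{ with } \|y+\beta\| > \|y\|).
\]
\end{prop}
\begin{proof}
The reflection $s_i$ permutes the factors of $\Delta$ other than
$1-u_i$. So $G_y = F_y\Delta$ satisfies, in the setting of
Lemma 3.3,
\[
(1-u_i)G_y = -u_is_i(G_{y'}) - u_i^{\delta+1}G_{y'}.
\]
Fix the exponents $\phi_j$ for $j \ne i$, and put
$s = \phi_{i-1}+\phi_{i+1}$. Let $g(k),g'(k)$ be the coefficients of
$G_y,G_{y'}$ with $\phi_i = k$. They vanish for almost all $k$, and
$\sum g'(k) = 0$ since $1-u_i$ divides $\Delta$. Summing the
relation $g(k)-g(k-1) = -g'(s+1-k)-g'(k-\delta-1)$, we find
\begin{equation*}\tag{3.4.1}
g(k) = \begin{cases}
\sum_{l=k-\delta}^{s-k}g'(l) &\text{ if } s+\delta \ge 2k, \\[1mm]
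-\sum_{l=s+1-k}^{k-\delta-1}g'(l) &\text{ otherwise.}
\end{cases}
\end{equation*}
The vectors $y+\beta$ for $g(k)$ and $y'+\beta$ for $g'(l)$ have the
same sum, and differ only in the coordinates $i,i+1$. The
differences of these two coordinates are
$H = \delta+\ve+s-2k$ and $H' = -\delta-\ve+s-2l$. In the first sum
$H'$ descends from $H-2\ve$ to $-H$. In the second sum $H < 0$, and
$H'$ descends from $-H-2$ to $H+2-2\ve$. Thus every term on the
right of (3.4.1) belongs to a strictly shorter vector than $g(k)$,
except for the term $l = s-k$ of the first sum, which belongs to
$s_i(y+\beta)$.

Now let $y$ vary over the rearrangements of the given vector. Call
$(y,\phi)$ \emph{minimal} if $u^{\phi}$ occurs in $G_y$ and
$\|y+\beta\|$ is least among all such pairs. Minimal pairs exist,
since $\beta \in \ZZ^M$. By (3.4.1), if $(y,\phi)$ is minimal and
$y_i < y_{i+1}$, then $(s_iy,s_i\phi)$ is minimal. This move
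interchanges the pairs $(y_i,\beta_i)$ and $(y_{i+1},\beta_{i+1})$,
and it changes $\sum\phi_j$ by $\beta_{i+1}-\beta_i$.

By such moves we may arrange that $y_1 > \dots > y_M$. For
$1 \le j < M$, we can then move each of the $M-j$ smallest
coordinates to the right past each of the $j$ largest. As we are on
a circle, this can be repeated indefinitely. Since
$\sum\beta_i = 0$, each round changes the sum of the coordinates of
$\phi$ by $M(\beta_1+\dots+\beta_j)$. But $\phi$ remains in $\NN^M$.
Hence all these partial sums are non-negative, and $(y,\beta) \ge 0$.
So $\|y+\beta\|^2 \ge \|y\|^2 + \|\beta\|^2$. As $u^0$ occurs in
$G_y$, we conclude that $\beta = 0$ for every minimal pair. Thus
$G_y$ is a series $B(Q)$ plus terms with $\|y+\beta\| > \|y\|$. By
(3.4.1) with $s = 2k$, $B(Q)$ is the same for all rearrangements of
$y$.

To compute $B(Q)$, assume that $y_1 < \dots < y_M$, and choose
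$\nu \in \ZZ^M$ with $\nu_i-\nu_{i+1} = \lfloor y_{i+1}-y_i\rfloor$
for $i < M$. Substitute $u_i = x_{i+1}/x_i$ for $i < M$ and
$u_M = Qx_1/x_M$. Then
\[
\Delta = \prod_{i<j}(1-x_j/x_i)\prod_{i,j}\prod_{m \ge 1}(1-Q^mx_j/x_i).
\]
For weakly decreasing $\xi \in \ZZ^M$, let $P_{\xi} = P_{\xi}(x;Q,0)$
be the Macdonald (Laurent) polynomial. We quote its orthogonality
and norm [M, VI, (9.5) and \S 9, Ex.\ 1], where $\CT$ denotes the
constant term in $x$:
\begin{equation*}\tag{3.4.2}
\frac{1}{M!}\CT\Bigl(P_{\xi}(x)P_{\nu}(x\iv)
 \prod_{i \ne j}\prod_{m \ge 0}(1-Q^mx_j/x_i)\Bigr)
 = \delta_{\xi,\nu}\prod_{i<M}\frac{(Q)_{\nu_i-\nu_{i+1}}}{(Q)_{\infty}}.
\end{equation*}
Give $x^{\xi}$ the size $\|y+\nu-\xi\|$. Since $y+\nu$ is strictly
increasing, $P_{\xi}$ is $x^{\xi}$ plus terms of smaller size. The
polynomial $E = x^{\nu}F_y$ is symmetric by Lemma 3.3. By (3.1.3) it
is therefore $P_{\nu}$ plus a combination of $P_{\xi}$ with
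$\xi \ne \nu$. By what we have proved,
$\CT(E\,P_{\nu}(x\iv)\Delta) = B(Q)$. On the other hand, averaging
$\Delta$ over $\FS_M$ and using (3.4.2), we see that this constant
term is $(Q)_{\infty}\prod_{i<M}(Q)_{\nu_i-\nu_{i+1}}$.
\end{proof}

\para{3.5.}
From now on the circle is divided into blocks as in 2.3, and we
substitute $u_i = tx_{i+1}/x_i$ for the walls and
$u_i = x_{i+1}/x_i$ for the inner bonds. Then $Q = t^e$ and
$u^{\phi} = t^{|\phi|}x^{-\beta}$, where $|\phi|$ is the sum of
$\phi_i$ over the walls. The words \emph{symmetric} and
\emph{dominant} refer to the group $\FS = \prod_k\FS_{N_k}$. For
$\xi \in \ZZ^M$, let $s_{\xi}$ be the product over the blocks of the
Schur functions, defined as quotients of alternants. We call a
history \emph{dominant} if $h_i \ge 0$ at all times for every inner
bond $i$.

\begin{prop}
Let $\nu \in \ZZ^M$ satisfy
$\nu_i-\nu_{i+1} = \lfloor y_{i+1}-y_i\rfloor \ge 0$ for all inner
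bonds $i$. Then $x^{\nu}F_y$ is symmetric, and
\[
x^{\nu}F_y = \sum t^{|\phi|}s_{\nu-\beta},
\]
summed over the dominant histories of type $y$. For these histories
$\nu-\beta$ is dominant.
\end{prop}
\begin{proof}
The symmetry follows from Lemma 3.3. It implies the formula with the
sum taken over all histories. For $\xi = \nu-\beta$ we have
$\xi_i-\xi_{i+1} = h_i(\infty)-\ve$ in the notation of 3.2, which
gives the last assertion.

In each reign $h_i$ is least at the switch time. So its minimum is
an integer. For a history which is not dominant, let $\tau$ be the
first time at which $h_i = -1$ for some inner bond $i$, and take the
first such $i$ in a fixed order. The spin is $-$ just before $\tau$.
Hence $\tau$ is not a peak, but a candidate not later than the
switch time of its reign. Consider the class of all histories of
type $y$ with the same outline for $i$ which agree with the given
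one before $\tau$. They all have the same $\tau$ and $i$, so these
classes partition the histories which are not dominant.

A member of the class is a choice of a candidate $\ge \tau$ in the
current reign and of any candidate in each later reign. Regard the
current reign as beginning at $\tau$, with $\eta = 0$. Then as in 3.2,
\[
\xi_i-\xi_{i+1}+1 = \sum_a(m_a-2l_a),
\]
where the sum is over these reigns. This number is distributed
symmetrically about 0 in the class, while $|\phi|$,
$\xi_i+\xi_{i+1}$ and the other $\xi_j$ are constant. Hence the sum
of $t^{|\phi|}s_{\xi}$ over the class vanishes.
\end{proof}

\section{Green functions associated to $G(e,1,n)$}
\para{4.1.}
We use the circle of 2.3 with the sign $+$. For $\nu \in \ZZ^M$ put
$y^{\nu}_{k,j} = c_k+j-r\nu_{k,j}$, so that $y(\Bla) = y^{\Bla'}$
and $y^{\nu-\beta} = y^{\nu}+r\beta$. Define $b_{\nu}$ by (2.5.1)
for the word $y^{\nu}$. The \emph{size} of $\nu$, or of $x^{\nu}$,
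is $\|y^{\nu}\|$. The vector $y^{\nu}/r$ is not generic, and we
perturb it in two ways:
\[
\check y = (1-\epsilon)y^{\nu}/r + \epsilon^2(1,\dots,M), \qquad
\hat y = (1+\epsilon)y^{\nu}/r + \epsilon^2(1,\dots,M).
\]
For small $\epsilon > 0$ these are generic, and the order of the
births and ticks does not depend on $\epsilon$. So we may put
\[
E_{\nu} = x^{\nu}F_{\check y}, \qquad \hat E_{\nu} = x^{\nu}F_{\hat y}.
\]

We give the particle ending at $i$ the \emph{letter} $y^{\nu}_i$.
Births and ticks cluster near the times $\ka/r$ with $\ka \in \ZZ$,
and we call such a cluster the \emph{stage} $\ka$. In this stage the
letters $\ka$ are born, and the letters $v < \ka$ with
$v \equiv \ka \pmod r$ have a tick. The letters act in decreasing
order for $\check y$, and in increasing order for $\hat y$. In both
cases particles with equal letters act oldest first. Let $A_{v,\ka}$
be the set of sites occupied by the letter $v \le \ka$ after the
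stage $\ka$, and put $S_{\ka} = \coprod_vA_{v,\ka}$.

\begin{lem}
\begin{enumerate}
\item The histories of type $\check y$ correspond bijectively to the
families $(A_{v,\ka})$ with the following properties. For large
$\ka$ we have $A_{v,\ka} = \{i \mid y^{\nu}_i = v\}$. The sets
$A_{v,\ka}$ with $v < \ka$ arise by parking the sets $A_{v,\ka-1}$
leftwards in $S_{\ka}$, in increasing order of $v$. In this parking
only letters $v \equiv \ka \pmod r$ move. Under the bijection, the
jumps of a letter in a stage add up to its parking flow.
\item A stage $\ka$ of a history of type $\hat y$, read backwards,
consists in erasing the letters $\ka$ and parking the other
particles rightwards in $S_{\ka-1}$, oldest first. Such a parking
obeys the rules if and only if all the letters which move are
congruent to $\ka$ modulo $r$.
\end{enumerate}
\end{lem}
\begin{proof}
Suppose that some particles act one after another, oldest first,
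starting from a set $A$. The rules among them say that their new
sites are distinct, and that none of them passes or lands on the old
site of a younger one. Equivalently, their old sites are found by
parking their new sites rightwards in $A$, oldest first. This proves
(ii).

For (i) we apply this remark to the particles with one letter $v$.
Given $A_{v,\ka-1}$ and their new sites, there is exactly one way
for them to move, and its flow is reduced by Lemma 2.2. As the final
sites are prescribed, a history is determined by the sets
$A_{v,\ka}$. For $v < v'$ the letter $v'$ acts first. So the rules
between these letters say that no particle $v$ starts from, passes
or ends on a site of $A_{v',\ka}$. This means that the sets
$A_{v,\ka}$ are disjoint, and that the reduced flow from
$A_{v,\ka-1}$ to $A_{v,\ka}$ avoids $\bigcup_{v'>v}A_{v',\ka}$. Now
(i) follows from Lemma 2.2.
\end{proof}

Put $Y^{\nu}_{\ka} = \{i \mid y^{\nu}_i \in \ka-r\NN\}$. If
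$y^{\nu} \to y^{\xi}$, let $f^{\ka}$ be the reduced rightward flow
from $Y^{\nu}_{\ka}$ to $Y^{\xi}_{\ka}$, and put
$C_{\nu,\xi} = \prod_{\ka}t^{|f^{\ka}|}$. Otherwise put
$C_{\nu,\xi} = 0$. Note that
\begin{equation*}\tag{4.2.1}
C_{\Bla',\Bmu'} = t^{\dist(\Bla,\Bmu)}
\quad\text{ if } y(\Bla) \to y(\Bmu).
\end{equation*}
In fact, in the block $k$ one of the sets
$Y_{\ka}^{\Bla'},Y_{\ka}^{\Bmu'}$ contains the other, and their
cardinalities differ by $n_k(\Bla,\ka)-n_k(\Bmu,\ka)$. So $f^{\ka}$
is monotone along each block and vanishes at some wall. Hence its
values at the walls are the $f_k(\ka)$.

\begin{lem}
Let $\nu \in \ZZ^M$. Comparing sizes with that of $x^{\nu}$, we have
\begin{enumerate}
\item $E_{\nu} = x^{\nu} + (\text{smaller terms})$, and
$E_{\nu}\Delta$ has no smaller terms,
\item $\hat E_{\nu} = \sum_{\xi}C_{\nu,\xi}x^{\xi}
+ (\text{smaller terms})$, and \\
$\hat E_{\nu}\Delta = (Q)_{\infty}b_{\nu}(Q)x^{\nu}
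+ (\text{larger terms})$.
\end{enumerate}
\end{lem}
\begin{proof}
Put $y = y^{\nu}/r$. The assertion on $E_{\nu}\Delta$ follows from
Proposition 3.4 as $\epsilon \to 0$. If a term with $\beta \ne 0$
occurs in $F_{\hat y}\Delta$, then for all small $\epsilon$
\[
0 < \|\hat y+\beta\|^2 - \|\hat y\|^2
  = (1+\epsilon)(\|y+\beta\|^2-\|y\|^2) - \epsilon\|\beta\|^2
    + O(\epsilon^2).
\]
This forces $\|y+\beta\| > \|y\|$, and gives the assertion on
$\hat E_{\nu}\Delta$.

Next apply (3.1.2) to the sets $S_{\lfloor r\tau\rfloor}$, which
describe a history in the limit $\epsilon \to 0$. A history of
either type gives a term $x^{\xi}$ of size at most that of
$x^{\nu}$, with equality if and only if
$S_{\ka} = \{i \mid y^{\xi}_i \le \ka\}$ for all $\ka$. In this
case, for the type $\check y$, nothing moves by Lemma 4.2 (i). For
the type $\hat y$, Lemma 4.2 (ii) shows that the history read
backwards is the sorting of $y^{\nu}$ towards $y^{\xi}$. So there is
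one such history if $y^{\nu} \to y^{\xi}$, and none otherwise.

It remains to show that $\phi = \sum_{\ka}f^{\ka}$ for this history.
Let $f$ be the reduced rightward flow from
$\{i \mid y^{\nu}_i \le \ka\}$ to $S_{\ka}$. In each stage $> \ka$
of the sorting, the letters $\le \ka$ are parked first, in a set
containing $S_{\ka}$. By induction their accumulated flow never
exceeds $f$, since the unused part of $f$ may be taken as $f'$ in
Lemma 2.2. Hence the flow of the letters in $\ka-r\NN$, summed over
the stages $> \ka$, is reduced. It starts from $Y^{\nu}_{\ka}$. Each
occupant of a site $i$ is replaced in the stage in which it leaves,
so all of them have letters congruent to $y_i^{\xi}$ modulo $r$.
Thus this flow ends at $Y^{\xi}_{\ka}$ and is equal to $f^{\ka}$. A
jump of the letter $v$ in the stage $v+mr$ is counted in $f^{\ka}$
for exactly $m$ values of $\ka$, as required.
\end{proof}

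\begin{prop}
For $\Bmu \in \CP_{n,e}$ we have
$E_{\Bmu'} = \sum_{\Bla \in \CP_{n,e}}\CK^+_{\Bla,\Bmu}(t)s_{\Bla'}$.
\end{prop}
\begin{proof}
Let $\nu = \Bmu'$. For an inner bond, $\check y_{i+1}-\check y_i$ is
slightly less than $\nu_i-\nu_{i+1}+1/r$. So Proposition 3.6
applies.

We attach to a history an array with infinite columns. The column
$i$ has an entry $\ka$ if $i$ is occupied after the stage $\ka$ by a
letter congruent to $\ka$ modulo $r$. The entries of a column differ
by at least $r$, and $S_{\ka}$ is the set of columns with an entry
in $(\ka-r,\ka]$. Thus the parking in Lemma 4.2 (i) is the rule
(2.3.1), as described in the proof of Lemma 2.4. We get a bijection
from the histories to the arrays with gaps at least $r$ which
(2.3.1) divides into $M$ strands, the one ending in the column $i$
beginning with $y(\Bmu)_i$. A wall crossed at the $m$-th tick is
counted in $m$ indices, so $|\phi|$ is the charge.

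We claim that the particle ending at $(k,j)$ does not move in any
stage $> c_k+j$. For $j = N_k$ this holds since all the particles
are born by the stage $L$. Let $j < N_k$. By descending induction,
the younger particle ending at $(k,j+1)$ is there as soon as it has
acted in the stage $c_k+j+1$. From then on it blocks the way of our
particle to $(k,j)$. As larger letters act first, the claim follows.
Hence each column contains its tail. By the count of visits in 3.1,
the column $i$ has $\xi_i$ further entries, where $\xi = \nu-\beta$.

Let $a_1 < a_2 < \cdots$ and $a'_1 < a'_2 < \cdots$ be the columns
$i$ and $i+1$, for an inner bond $i$. Since the minimum of $h_i$ is
an integer, the condition $h_i \ge 0$ can be tested in the limit
$\epsilon \to 0$. There an entry $a$ stands for occupation during
$[a/r,a/r+1]$, and the condition means that $a_m \le a'_m$ for all
$m$. If $\xi_i \ge \xi_{i+1}$, this is automatic for
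$m > \xi_{i+1}$, by the form of the tails. So the history is
dominant if and only if $\xi = \Bla'$ for some $\Bla \in \CP_{n,e}$
and the entries outside the tails form a tableau of shape $\Bla$.
\end{proof}

If $r = 1$, we let $\FS$ act on $\ZZ^M$ by
$y^{w\cdot\nu} = wy^{\nu}$. This is the usual shifted action, and it
preserves the size.

\begin{lem}
If $r = 1$ and $\Bla \sim \Bmu$, then
\[
\sum_{w \in \FS}\operatorname{sgn}(w)C_{w\cdot\Bla',\Bmu'}
   = t^{\dist(\Bla,\Bmu)}\pi_{\Bla,\Bmu}(Q).
\]
\end{lem}
\begin{proof}
For $r = 1$ the relation $\to$ holds for all rearrangements. Let
$a = a_k(\ka)$ and $b = b_k(\ka)$ be the numbers of letters
$\le \ka$ in the block $k$ of $y(\Bla)$ and of $y(\Bmu)$. In this
block $f^{\ka}$ goes from $w_k[1,a]$ to $[1,b]$. Its values at the
walls are $f_k(\ka)+m_{\ka}$, where $m_{\ka} \ge 0$ is least
possible subject to $f^{\ka} \ge 0$. Along the block $k$ the flow is
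least just after the first $b$ sites, so the condition is
\begin{equation*}\tag{4.5.1}
\bigl|\,[1,b]\setminus w_k[1,a]\,\bigr| \le f_{k-1}(\ka)+m_{\ka}.
\end{equation*}
We may assume that $0 < t < 1$. Let now the $m_{\ka}$ be independent
random variables such that $m_{\ka} \ge m$ has probability $Q^m$.
Then $t^{-\dist(\Bla,\Bmu)}C_{w\cdot\Bla',\Bmu'}$ is the probability
that (4.5.1) holds for all $k$ and $\ka$. Let $U_k$ be the set of
$w_k \in \FS_{N_k}$ satisfying (4.5.1) for all $\ka$. Call $\ka$
marked if $m_{\ka} = 0$. By the interpretation of (2.5.3), it is
enough to show that the sum of the signs over $U_k$ is 1 if every
$I_{k,j}$ contains a marked integer, and 0 otherwise.

The identity lies in $U_k$, since $b-a = f_{k-1}(\ka)-f_k(\ka)$. For
a marked $\ka \in I_{k,j}$, (4.5.1) says that $w_k[1,j] = [1,j]$.
This settles the first case. In the second case, take the least $j$
such that $I_{k,j}$ has no marked element. Then the elements of
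$U_k$ fix $1,\dots,j-1$. Any permutation fixing $1,\dots,j-1$
satisfies (4.5.1) whenever $a,b \le j$. Indeed, the left side is the
same as for the identity if $\min(a,b) < j$. If $a = b = j$, it is
at most 1, and the right side is at least 1. Now if
$y(\Bla)_{k,j+1} \le y(\Bmu)_{k,j+1}$, then $a = j$ implies
$b \le j$, and so $U_k$ is stable under right multiplication by the
transposition $(j,j+1)$. Otherwise $b = j$ implies $a \le j$, and
$U_k$ is stable under left multiplication by it. In both cases the
signs cancel.
\end{proof}

We write $[x^{\xi}]F$ for the coefficient of $x^{\xi}$ in $F$.

\begin{lem}
As $L \to \infty$, the series $[x^{\Bla'}]\,s_{\Bmu'}\Delta$
converges $t$-adically to $(Q)_{\infty}(\Om\iv)_{\Bmu,\Bla}$.
\end{lem}
\begin{proof}
Let a bar denote $x \mapsto x\iv$. We have $\Delta = \Delta_0\Delta_1$
with
\[
\Delta_0 = \prod_k\prod_{a<b}(1-x_{k,b}/x_{k,a}), \qquad
\Delta_1 = \exp\Bigl(-\sum_k\sum_{j,m \ge 1}
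      \frac{t^{jm}}{m}p_m^{(k+j)}\bar p_m^{(k)}\Bigr).
\]
The series in question is the coefficient of $s_{\Bla'}$ in
$s_{\Bmu'}\Delta_1$, which is
$\CT(s_{\Bmu'}\bar s_{\Bla'}\Delta_1\Delta_0)$. Let
$\langle\ ,\ \rangle$ be the scalar product for which the $s_{\Bla}$
are orthonormal. Define a linear form $\mathcal E$ on the
polynomials in $p_m^{(k)},\bar p_m^{(k)}$ by
$\mathcal E(f\bar g) = \langle f,g\rangle$. For a fixed polynomial
$F$ and large $L$ we have $\CT(F\Delta_0) = \mathcal E(F)$. So the
limit is $B(s_{\Bmu'},s_{\Bla'})$, where
$B(f,g) = \mathcal E(f\bar g\Delta_1)$.

Put $\partial_m^{(k)} = m\,\partial/\partial p_m^{(k)}$. The
identity $\mathcal E(\bar p_m^{(k)}F) = \mathcal E(\partial_m^{(k)}F)$
for $F = f\bar g\Delta_1$ gives
$\sum_{j \ge 0}t^{jm}B(f,p_m^{(k-j)}g) = B(\partial_m^{(k)}f,g)$.
Hence
\[
B(f,p_m^{(k)}g) = B\bigl((\partial_m^{(k)}-t^m\partial_m^{(k-1)})f,g\bigr).
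\]
The form $\langle\Psi\iv f,g\rangle$ satisfies the same recursion,
so $B(f,g) = B(1,1)\langle\Psi\iv f,g\rangle$ for $f,g$ of the same
degree. Proposition 3.4, with all the $y_i$ in $(0,1)$, gives
$B(1,1) = \CT\Delta = (Q)_{\infty}$. Finally $\Psi$ commutes with
the isometry $p_m^{(k)} \mapsto (-1)^{m-1}p_m^{(k)}$, which sends
$s_{\Bla}$ to $s_{\Bla'}$. The assertion follows from Lemma 1.5.
\end{proof}

\begin{thm}
For $G(e,1,n)$, any $r \ge 1$ and any integers $c_k$, the solution
of $(1.3.1)$ is given by
\begin{align*}
K^{\pm}_{\Bla,\Bmu}(t) &= \sum_{T \in \Tab^{\pm}(\Bla,\Bmu)}t^{\ch(T)}, \\
\vL_{\Bla,\Bmu}(t) &= t^{\dist(\Bla,\Bmu)}\,
     \frac{\pi_{\Bla,\Bmu}(t^e)}{b_{\Bla}(t^e)} \qquad (\Bla \sim \Bmu).
\end{align*}
\end{thm}
\begin{proof}
By Lemma 2.4 and (1.2.2), the matrices
$\CK_{\pm} = (\CK^{\pm}_{\Bla,\Bmu})$ and $\CL$ have the required
shape. We have to show that $D = {}^t\CK_+\Om\iv\CK_-$ is the
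inverse of $\CL$.

Put $G_{\nu,\xi} = (Q)_{\infty}\iv[x^{\xi}]E_{\nu}\Delta$. By
Proposition 4.4 and Lemma 4.6,
$({}^t\CK_+\Om\iv)_{\Bmu,\Bla}$ is the limit of $G_{\Bmu',\Bla'}$ as
$L \to \infty$. We compare $e$-partitions by the size of $\Bla'$.
The result depends neither on $L$ nor on the sign. By Lemma 4.3 (i),
$G_{\Bmu',\Bla'} = 0$ if $\Bla$ is smaller than $\Bmu$, and
$\CK^+_{\Bla,\Bmu} = 0$ unless $\Bla = \Bmu$ or $\Bla$ is smaller
than $\Bmu$. The renumbering $k \mapsto -k$ interchanges $\CK_+$ and
$\CK_-$, and it transposes $\Om$ and $D$. So the last property holds
also for $\CK_-$, and hence $D_{\Bmu,\Bla} = 0$ if $\Bla$ is smaller
than $\Bmu$. By the same symmetry it vanishes if $\Bla$ is larger.
For equal sizes we get
\begin{equation*}\tag{4.7.1}
D_{\Bmu,\Bla} = \lim_{L \to \infty}G_{\Bmu',\Bla'}.
\end{equation*}

Fix $L$, and let $\CN$ be the finite set of all $\nu \in \ZZ^M$ of a
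given size. For $\nu \in \CN$, the polynomial
$\hat E_{\nu} - \sum_{\xi}C_{\nu,\xi}E_{\xi}$ has only terms of
smaller size by Lemma 4.3, while its product with $\Delta$ has none.
So it is zero. (Otherwise the lexicographically largest term of
lowest degree in $t$ would survive in the product.) Multiplying by
$\Delta$, we see that the matrix $G$ indexed by $\CN$ has the
inverse
\begin{equation*}\tag{4.7.2}
G\iv = \bigl(C_{\nu,\xi}/b_{\nu}(Q)\bigr).
\end{equation*}

Let $G^+$ be the submatrix of $G$ indexed by the dominant weights.
First let $r \ge 2$. For dominant $\nu$, Proposition 3.6 applies to
$\hat y$, so $\hat E_{\nu}$ is symmetric. A weight which is not
dominant has smaller size than its dominant rearrangement. Hence
$C_{\nu,\xi} = 0$ unless $\xi$ is dominant, and $(G^+)\iv$ is the
corresponding submatrix of (4.7.2).

Next let $r = 1$. For dominant $\nu$, Proposition 3.6 shows that
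$E_{\nu}\Delta$ is a symmetric series times $\Delta_0$. So
$G_{\nu,w\cdot\xi} = \operatorname{sgn}(w)G_{\nu,\xi}$. Each
$\FS$-orbit in $\CN$ either consists of weights fixed by a
transposition, or is free and contains one dominant weight. Thus
(4.7.2) gives
\[
((G^+)\iv)_{\nu,\xi} = b_{\nu}(Q)\iv
   \sum_{w \in \FS}\operatorname{sgn}(w)C_{w\cdot\nu,\xi}.
\]

In both cases $(G^+)\iv$ is block diagonal with respect to the
multiset of letters of $y^{\nu}$. Whether a dominant $\nu$ has the
form $\Bla'$ with $\Bla \in \CP_{n,e}$ depends only on this
multiset, since it means that the letters are at most $L$ and have
the right sum. By (4.2.1) and Lemma 4.5, the inverse of
$(G_{\Bla',\Bmu'})$ is therefore $(\CL_{\Bla,\Bmu})$, where
$\Bla,\Bmu$ run over the $e$-partitions of the given size. This
matrix is independent of $L$ by Lemma 2.6. The theorem now follows
from (4.7.1).
\end{proof}

\section{Green functions associated to $G(e,p,n)$}
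\para{5.1.}
The following reduction to the groups $G(e/l,1,n/l)$ is a version of
[S2, Proposition 4.9] which holds for all $q$ and includes $\vL$.
Consider families $A = (A^g)_{g \in \vG}$, where $A^g$ is a matrix
over $\mathbb Q(t)$ indexed by the $e$-partitions fixed by $g$, and
$A^g_{\theta\Bla,\theta\Bmu} = A^g_{\Bla,\Bmu}$. They are multiplied
and transposed componentwise. For stable pairs $z = (\Bla,\psi)$ and
$z' = (\Bmu,\psi')$, put
\[
[A]_{z,z'} = \frac{1}{|\vG_{\Bla}||\vG_{\Bmu}|}
 \sum_{g \in \vG_{\Bla}\cap\vG_{\Bmu}}\psi(g)\iv\psi'(g)
 \sum_{g' \in \vG}\langle g',\sigma^q\rangle\iv A^g_{g'\Bla,\Bmu}.
\]

\begin{lem}
We have $[AB] = [A][B]$ and $[{}^tA] = {}^t\overline{[A]}$, where
the bar conjugates the coefficients. Moreover $[(\Om^g)_g] = \Om_q$.
\end{lem}
\begin{proof}
The expression for $[B]_{z',z''}$ vanishes if $z' = (\Bmu,\psi')$ is
not stable, as one sees by multiplying $g'$ by an element of
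$\vG_{\Bmu}$. So in the product $[A][B]$ we may sum over all pairs
$z'$. The sum over $\psi'$ forces the two elements $g$ to be equal,
and gives a factor $|\vG_{\Bmu}|$. If $g',g''$ are the other two
summation variables, we write
$A^g_{g'\Bla,\Bmu} = A^g_{g'g''\Bla,g''\Bmu}$. As $g''$ and the
representative $\Bmu$ vary, $g''\Bmu$ runs $|\vG_{\Bmu}|$ times over
each $e$-partition fixed by $g$. This proves the first formula. The
second follows by replacing $g'$ with its inverse.

For $w \in \sigma^qW$ we have
$\chi^z(w) = |\vG_{\Bla}|\iv\sum_{g \in \vG_{\Bla}}\psi(g)\iv\Tr(gw,Z_{\Bla})$.
By (1.1.1), replacing $w$ with $w_1ww_1\iv$ multiplies
$\Tr(gw,Z_{\Bla})$ by $\langle g,w_1\rangle\iv$. The coset is stable
under conjugation by $\wt W$. So only products of two traces with
the same $g$ contribute to $(\Om_q)_{z,z'}$. Now the characteristic
function of $\sigma^qW$ is
$p\iv\sum_{g'}\langle g',\sigma^q\rangle\iv\langle g',w\rangle$, and
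$\langle g',w\rangle\Tr(gw,Z_{\Bla}) = \Tr(gw,Z_{g'\Bla})$. This
gives the last formula.
\end{proof}

We write $\vG_T$ for the stabilizer of a tableau $T$ in $\vG$. Our
main result is as follows.

\begin{thm}
Let $W = G(e,p,n)$, let $q$ be any integer, and let $r \ge 1$ and
$c_k$ be as in 1.2. For stable pairs $z = (\Bla,\psi)$ and
$z' = (\Bmu,\psi')$, the solution of $(1.3.1)$ is given as follows.
\begin{enumerate}
\item Let $\mathcal T^{\pm}$ be the set of tableaux
$T \in \Tab^{\pm}(\theta^i\Bla,\Bmu)$, for some $i = i(T)$ with
$0 \le i < [\vG:\vG_{\Bla}]$, such that $\psi$ and $\psi'$ agree on
$\vG_T$. Then
\[
K^{\pm}_{z,z'}(t) = \sum_{T \in \mathcal T^{\pm}/\vG_{\Bmu}}
       \zeta^{\pm qd\,i(T)}\,t^{\ch(T)}.
\]
\item We have $\vL_{z,z'} = 0$ unless $\Bla \sim \Bmu$ and
$\psi,\psi'$ agree on $\vG_{\Bla}\cap\vG_{\Bmu}$. In that case
\[
\vL_{z,z'}(t) = \frac{1}{b_{\Bla}(t^e)}
 \sum_{0 \le i < [\vG:\vG_{\Bla}\vG_{\Bmu}]}\zeta^{-qdi}\,
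   t^{\dist(\theta^i\Bla,\Bmu)}\,\pi_{\theta^i\Bla,\Bmu}(t^e).
\]
\end{enumerate}
\end{thm}
\begin{proof}
For $g$ of order $l$, let $\CK^g_{\pm}$ and $\CL^g$ be the matrices
with entries $\CK^{\pm}_{\bar\Bla,\bar\Bmu}(t^l)$ and
$\CL_{\bar\Bla,\bar\Bmu}(t^l)$. By Lemma 1.5 and Theorem 4.7 for
$G(e/l,1,n/l)$, we have $\CK^g_-\CL^g\,{}^t\CK^g_+ = \Om^g$. So
Lemma 5.2 gives
\[
[\CK_-]\,[\CL]\;{}^t\overline{[\CK_+]} = \Om_q.
\]
By Lemma 2.6 and the stability of $z$,
\[
[\CK_{\pm}]_{z,z'} = \frac{1}{|\vG_{\Bmu}|}
 \sum_{0 \le i < [\vG:\vG_{\Bla}]}\zeta^{-qdi}
 \sum_{T \in \Tab^{\pm}(\theta^i\Bla,\Bmu)}t^{\ch(T)}
 \sum_{g \in \vG_T}\psi(g)\iv\psi'(g).
\]
The last sum is $|\vG_T|$ for $T \in \mathcal T^{\pm}$, and 0
otherwise. The root of unity is constant on each $\vG_{\Bmu}$-orbit,
as $z'$ is stable. Hence $[\CK_-]$ and $\overline{[\CK_+]}$ are the
matrices in (i). By Lemma 2.6 again,
$\CL^g_{\Bla,\Bmu} = \CL_{\Bla,\Bmu}$ for every $g$. The term
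$\langle g',\sigma^q\rangle\iv\CL_{g'\Bla,\Bmu}$ depends only on the
coset of $g'$ modulo $\vG_{\Bla}\vG_{\Bmu}$. So $[\CL]$ is the
matrix in (ii), which is block diagonal.

By Lemma 2.4, $\mathcal T^{\pm}$ is empty unless $\Bmu < \Bla$ or
the representatives $\Bla,\Bmu$ are equal. In the latter case the
only tableau has $i(T) = \ch(T) = 0$ and $\vG_T = \vG_{\Bla}$, so
the sum in (i) is $\delta_{\psi,\psi'}$. By (1.2.2) the matrices in
(i) have the required shape. The theorem follows from the uniqueness
of the solution.
\end{proof}

\medskip\noindent
\addtocounter{thm}{1}%
{\bf Remarks 5.4.} (i) \ The theorem shows that the solution does
not depend on the total order chosen in 1.3. For $q = 0$, every
$K^{\pm}_{z,z'}(t)$ lies in $\NN[t]$, and its coefficients count
orbits of tableaux. In general the coefficients lie in
$\ZZ[\zeta^{qd}]$.

(ii) \ We have defined $K_{\pm}$ by the matrix equation. In view of
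the conjugation in [S2, (4.5.3)], our $K_-$ is the complex conjugate
of the transition matrix in [S2, Corollary 4.10]. This accounts for
the sign in the exponent of $\zeta$, and matters only if
$\zeta^{qd}$ is not real.

\section{Examples}
\para{6.1.}
Let $W = G(3,3,3)$, $r = 2$ and $q = 0$, with all $c_k$ equal. A
common shift of the $c_k$ is immaterial, and we take $c_k = 0$. Let
$\Bmu = (1^2;1;-)$. Its contents are $-3,-1,-1$, and $a(\Bmu) = 4$.
For the sign $-$, a strand passes from the block $k$ to the block
$k+1$. The tableaux are listed in Table 1, where $\bar m$ stands for
$-m$ and a slash separates rows.

\begin{table}[h]
\caption{$\Tab^-(\Bla,\Bmu)$ for $\Bmu = (1^2;1;-)$ and $r = 2$}
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c||c|c|}
\hline
$\Bla$ & $T$ & $\ch(T)$ \\
\hline
$(1^2;1;-)$ & $(\bar3/\bar1;\ \bar1;\ -)$ & 0 \\
$(1;1;1)$ & $(\bar1;\ \bar1;\ \bar3)$ & 1 \\
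$(21;-;-)$ & $(\bar3\,\bar1/\bar1;\ -;\ -)$ & 1 \\
$(2;1;-)$ & $(\bar1\,\bar1;\ \bar3;\ -)$ & 3 \\
$(1;2;-)$ & $(\bar1;\ \bar3\,\bar1;\ -)$ & 2 \\
$(2;-;1)$ & $(\bar1\,\bar1;\ -;\ \bar3)$ & 2 \\
$(3;-;-)$ & $(\bar3\,\bar1\,\bar1;\ -;\ -)$ & 4 \\
\hline
\end{tabular}
\end{center}
\end{table}

In the last tableau, the first strand goes from $-3$ across three
walls to the entry $-1$ in the column $(0,3)$, and then into the
tail of $(0,1)$. The other entry $-1$ crosses one wall to the tail
of $(1,1)$. So the charge is $3+1$. The shapes $(1;2;-)$ and
$(2;-;1)$ lie in one orbit, and $(1;1;1)$ gives three characters. By
(1.3.2) the non-zero entries in the column $\Bmu$ of $P'$ are
\[
t^4,\quad t^3,\ t^3,\ t^3,\quad t^3,\quad t,\quad 2t^2,\quad 1,
\]
in agreement with [S2, Table 1].

We have $b_{\Bmu} = (1-Q)^2$. For $i = 0,1,2$ we find
$y(\theta^i\Bmu) \to y(\Bmu)$, with distances $0,3,3$. Hence for
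$z = (\Bmu,1)$,
\[
\vL_{z,z} = \frac{1+2t^3}{(1-t^3)^2}, \qquad
\vL'_{z,z} = t(t^3+2)(t^6-1).
\]
This is the entry in [S2, 5.5] at $\chi^z$ and its complex
conjugate, as it should be, since the matrix there is defined
without conjugating the second character.

The sorting test can fail. When $y(2;-;-)$ is sorted towards
$y(-;2;-)$, the letter 0 displaces a letter 1 in the stage 2. So
$\pi = 0$ for this pair.

\para{6.2.}
Let $W = G(2,1,2)$, $r = 1$ and $(c_0,c_1) = (1,0)$. The similarity
classes are the families of type $B_2$. For $\Bla = (1;1)$ and
$L = 5$ we have
\[
y(\Bla) = (1,3,4,5 \mid 0,2,3,4,5), \qquad b_{\Bla} = (1-Q)^5.
\]
The sets $I_{k,j}$ for the pair $(\Bla,\Bla)$ are
$\{1,2\},\{3\},\{4\}$ and $\{0,1\},\{2\},\{3\},\{4\}$. So
$\pi_{\Bla,\Bla} = (1-Q)^3(1-Q^2)$, and
\[
\vL_{\Bla,\Bla} = \frac{1+t^2}{1-t^2}, \qquad
\vL'_{\Bla,\Bla} = (t^2+1)(t^4-1).
\]
This is the number of unipotent elements of $Sp_4(\mathbf F_t)$
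which are neither trivial nor regular, that is, the number of points
of the corresponding special piece (cf.\ [GM]).

\end{document}
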